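\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title[Entropy and determinants of stationary shifts]{Entropy, Invertibility and Determinants of the Stationary Shifts on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the specific entropy of the image of a stationary random field under a smooth, translation equivariant perturbation of identity $U=I+u$. The index set is any countably infinite amenable group, each site carries an abstract Wiener space, the memory may be infinite, and the input is any stationary field of finite specific entropy. The formula contains a regularized Fuglede--Kadison determinant of $I+\nabla u$ and the Kolmogorov--Sinai entropy of the fibres of $U$. The image has finite specific entropy if and only if this determinant is positive. With finite dimensional sites we obtain Shannon's entropy gain theorem for nonlinear filters. For adapted shifts of Brownian motion we prove that
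$$
\text{energy}-\text{entropy}=\log\Det_2(I+\nabla u)-\text{entropy of the fibres},
$$
and that $U$ is causally invertible exactly when the determinant equals one. We also compute the rate at which the innovation of a stationary diffusion with memory loses information.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $U=I+u$ be an adapted perturbation of identity on the Wiener space over $[0,1]$, with finite energy and satisfying the Girsanov theorem. \"Ust\"unel \cite{U} proved that $U$ is almost surely invertible if and only if the relative entropy of the image measure equals the energy $\frac12E|u|^2$, and he related this to the innovation problem of filtering. We ask for the corresponding balance in the steady state. The input is a stationary field $X$, the map commutes with translations in time, in space or in both, and all quantities are counted per unit volume. In this regime even a smooth adapted map can lose information at a positive rate. What is the entropy of the output, and what decides invertibility?

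The answer is classical for linear maps. A filter changes the entropy rate by the mean of the logarithm of the modulus of its transfer function. This is Shannon's entropy gain theorem \cite[Theorem 14]{Sha} (cf.\ \cite{DMO}), a companion of the Szeg\H{o}--Kolmogorov formula and of Bode's integral. Over an amenable group the mean becomes a Fuglede--Kadison determinant \cite{FK,Aus}, which also gives the entropy of principal algebraic actions \cite{LSW,Den,LT}.

For nonlinear maps in finite dimension, the change of entropy is the mean logarithmic Jacobian minus a folding term \cite{Rue2,GK1}. Entropy rates for memoryless nonlinearities are treated in \cite{GK2}, and an entropic approach to the nonlinear Bode integral is proposed in \cite{ZI}. The closest results with memory are Ruelle's inequality and Pesin's formula \cite{Rue1,Pes}, especially the version of the latter for random maps \cite{LY}. They concern recursions indexed by $\Z$ and rest on Lyapunov exponents and unstable manifolds. We know of no general formula for nonlinear maps with memory.

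We prove that for every stationary shift of class $C^{1,\alpha}$ and every stationary input $X$, of law $\nu$ and of finite specific entropy,
\begin{equation}\label{main}
\cH(U)=\cH(X)+\dv_\nu u+\tfrac12E|u_e|^2-\log\Det_2(I+\nabla u)+\cS(X|U).
\end{equation}
Here $\cH$ is the specific entropy relative to the Gaussian product measure, $\dv_\nu u$ is the mean divergence per site, and $\Det_2$ is a Fuglede--Kadison determinant regularized in the manner of Carleman. The last term is the Kolmogorov--Sinai entropy of the input given the whole output. We do not assume adaptedness, injectivity, mixing or a small perturbation, and the spectrum of $I+\nabla u$ may contain zero. With finite dimensional sites, (\ref{main}) says that the differential entropy rates satisfy
$$
\mathfrak h(U)=\mathfrak h(X)+\log\Det(\nabla U)-\cS(X|U).
$$

Formula (\ref{main}) is the infinite volume counterpart of the Ramer--Kusuoka change of variables formula \cite{Ram,UZ}, but it does not follow from it by truncation. For an adapted shift the Carleman--Fredholm determinant equals one on every finite time interval, whereas $\Det_2$ can be arbitrarily large. The discrepancy is carried by a vanishing proportion of exponentially small singular values. We must also exclude exponentially many preimages lying too close together to be seen by the Kolmogorov--Sinai entropy.

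For the first difficulty we add a small Gaussian matrix, an idea due to \'Sniady \cite{Sni} in the study of Brown measures. For the second we prove a dimension free estimate of the entropy of a fibre (Lemma \ref{fibre}). We observe the fibre through a Gaussian channel and use the relation between information and estimation error \cite{GSV}. This estimate takes the place of the unstable manifolds.

We then apply (\ref{main}) to adapted shifts of one Brownian motion, or of a lattice of them. The criterion of \cite{U} persists, and it becomes equivalent to the condition $\Det_2(I+\nabla u)=1$, which involves only the linearization. Finally, for a stationary diffusion with a smooth path dependent drift, the information lost by the innovation per unit volume is exactly the logarithm of the determinant of the linearized whitening filter.

\section{Preliminaries and notation}

Let $(W,H,\gamma)$ be an abstract Wiener space; $W=H=\R^d$ is allowed. We write $\|\cdot\|$ for the norm of $W$ and for operator norms, $|\cdot|$ for the norm of $H$ and of its Hilbert sums, and $\|\cdot\|_2$ for Hilbert--Schmidt norms. The divergence is denoted by $\delta$. In finite dimension, $\delta r(x)=\langle r(x),x\rangle-\tr\nabla r(x)$.

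Choose an orthonormal basis of $H$ in $W^*$ which separates the points of $W$. Let $\pi_n$ be the projection on its first $n$ vectors, with $\pi_n=I$ if $n\ge\dim H$. Put $\pi_n^\perp=I-\pi_n$ and
$$
\kappa^2=\int\|y\|^2d\gamma(y),\qquad\kappa_n^2=\int\|\pi_n^\perp y\|^2d\gamma(y).
$$
Then $\kappa_n\to0$, and $\|h\|\le\kappa|h|$, $\|\pi_n^\perp h\|\le\kappa_n|\pi_n^\perp h|$ for $h\in H$.

Let $G$ be a countably infinite amenable group with unit $e$. Let $(F_j)$ be a F{\o}lner sequence, so that $|F_jk\,\triangle\,F_j|=o(|F_j|)$ for all $k\in G$. On $W^G$ we put $\mu=\gamma^{\otimes G}$ and $(\tau_gx)_k=x_{gk}$. We denote by $P_g$ and $P_F$ the coordinate projections, and $\pi_n$ acts site by site.

\subsection{Preliminaries about entropy}
We write $D(Y)$ for the relative entropy of the law of $Y$ with respect to the standard Gaussian measure of the space in which $Y$ takes its values. The letters $h$, $S$ and $\cI$ denote differential entropy, Shannon entropy and mutual information. Conditional versions are always averaged. We use the following known facts.

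\smallskip
(T) \emph{Talagrand's inequality} \cite{Tal,FU}. One can couple $Y$ with a standard Gaussian $Y_0$ so that $E|Y-Y_0|^2\le2D(Y)$.

\smallskip
(O) Let $Y,Y'$ be square integrable vectors of a Euclidean space, and let $Z$ be standard Gaussian and independent of $Y'$. For $r>0$,
$$
D\big({\rm e}^{-r}Y'+\sqrt{1-{\rm e}^{-2r}}\,Z\big)\le D(Y)+\frac1{2r}E|Y-Y'|^2 .
$$
This is the integrated evolution variational inequality of the Ornstein--Uhlenbeck flow \cite[\S11.2]{AGS}.

\smallskip
(G) If $Y$ is a square integrable vector and $Z$ is an independent standard Gaussian, then \cite{GSV}
$$
\cI(Y;Y+\sigma Z)=\int_\sigma^\infty E\big|Y-E[Y|Y+rZ]\big|^2\,\frac{dr}{r^3}.
$$
This is at most $E|Y-EY|^2/2\sigma^2$. If $Y$ is discrete, it increases to $S(Y)$ as $\sigma\downarrow0$.

\smallskip
(S) \emph{Shearer's inequalities.} Let $B_i\subset F$. If each site of $F$ lies in at most $k$ of the $B_i$, then $\sum_iD(Y_{B_i})\le kD(Y_F)$. If each lies in at least $k$ of them, then $kS(\xi_F|\,\cdot\,)\le\sum_iS(\xi_{B_i}|\,\cdot\,)$ for finite valued fields $\xi$.

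\smallskip
(M) \emph{Mirsky's inequality.} The ordered singular values of two square matrices satisfy $\sum_i(s_i(A)-s_i(B))^2\le\|A-B\|_2^2$.

\smallskip
The \emph{specific entropy} of a stationary field $Y$ is
$$
\cH(Y)=\sup_B\frac{D(Y_B)}{|B|}=\lim_j\frac{D(Y_{F_j})}{|F_j|},
$$
where $B$ runs over the nonempty finite subsets of $G$.

From now on $X$ is a stationary field of law $\nu$ with $\cH(X)<\infty$. By (T), $E\|X_e\|^2<\infty$ and $\pi_nX_e\to X_e$ in $L^2(W)$. Call \emph{observable} a finite valued Borel function $\xi$ on $W$ which depends only on $\pi_lx$ for some $l$, and put $\xi_g=\xi(X_g)$. If $Y$ is jointly stationary with $X$, let
$$
\cS(\xi|Y)=\inf_B\frac{S(\xi_B|Y)}{|B|},\qquad\cS(X|Y)=\sup_\xi\cS(\xi|Y).
$$
The infimum is also the limit along $(F_j)$, and $\cS(X|Y)$ is the Kolmogorov--Sinai entropy of $X$ relative to $Y$, cf.\ \cite{DFR,KL}. It vanishes if $X$ is a function of $Y$.

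\subsection{Stationary shifts and their determinants}
\begin{definition}
Let $a_k>0$ with $\sum_{k\in G}a_k=1$. Let $\mathbb W$ be the Banach space of those $x\in W^G$ for which $\|x\|_a^2=\sum_ka_k\|x_k\|^2$ is finite. Let $f:\mathbb W\to H$ be Fr\'echet differentiable and suppose that, for some $L<\infty$ and $\alpha\in(0,1]$,
$$
\|f'(x)\|\le L,\qquad\|f'(x)-f'(y)\|\le L\|x-y\|_a^\alpha .
$$
The map $U=I+u$ with $u_g(x)=f(\tau_gx)$ is called a \emph{smooth stationary shift}.
\end{definition}

Examples are given by $C^2$ functions of finitely many sites with bounded first and second derivatives, and by $f(x)=\sum_kb_k\varphi(x_k)$ with $b\in\ell^1(G)$ and $\varphi\in C_b^2(W,H)$. The field $U(X)$ is almost surely defined and stationary. We denote it also by $U$.

The derivative $K(x)=\nabla u(x)$ acts on $\ell^2(G;H)$ by $(K(x)h)_g=f'(\tau_gx)\tau_gh$. By Jensen's inequality,
\begin{equation}\label{jensen}
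\sum_g\|\tau_gh\|_a^p\le\sum_g\|h_g\|^p\qquad(p\ge2).
\end{equation}
Hence $\|K\|\le L\kappa$ and $\|K\pi_n^\perp\|\le L\kappa_n$. A bounded operator $A:\mathbb W\to H$ is Hilbert--Schmidt on $\ell^2(G;H)$, with $\|A\|_2^2=\int|Ay|^2d\mu\le\kappa^2\|A\|^2$. This and (\ref{jensen}) give
\begin{equation}\label{HS}
\|P_gK\|_2+\|KP_g\|_2\le C,\qquad
\|P_g(K(x)-K(y))\|_2\le C\big(1\wedge\|\tau_g(x-y)\|_a^\alpha\big).
\end{equation}
Constants $C$ depend only on the Wiener space, the shift and $\nu$.

Write $|A|=(A^*A)^{1/2}$, and define the density of singular values by
$$
\rho(B)=E\tr\big(P_e\,1_B(|I+K(X)|)\,P_e\big).
$$
This measure has bounded support, and $\int(s^2-1)^2d\rho<\infty$ by (\ref{HS}). Let
$$
\psi(s)=\tfrac12(s^2-1)-\log s\ \in[0,\infty].
$$
Every square matrix $A$ satisfies
\begin{equation}\label{det2}
\log|\det(I+A)|-\tr A=\tfrac12\|A\|_2^2-\tr\psi(|I+A|).
\end{equation}
Accordingly we define
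$$
\log\Det_2(I+\nabla u)=\tfrac12E\|P_eK(X)\|_2^2-\int\psi\,d\rho\ \in[-\infty,\infty).
$$

For a finite set $F$ let $u^F(x)=P_Fu(P_Fx)$, a vector field on the Wiener space $W^F$. Lemma \ref{div} shows that the sequence $|F_j|^{-1}E\,\delta u^{F_j}(X_{F_j})$ is well defined and bounded. We denote by $\dv_\nu u$ any of its limit points. If $\nu=\mu$, then $\dv_\nu u=0$.

\section{The entropy formula and its finite dimensional approximation}

\begin{theorem}\label{thm-main}
Let $U=I+u$ be a smooth stationary shift and let $X$ be a stationary field with $\cH(X)<\infty$. Then formula (\ref{main}) holds in $[0,\infty]$. Moreover $\cH(U)<\infty$ if and only if $\Det_2(I+\nabla u)>0$. In this case $\cS(X|U)$ is finite, and the sequence defining $\dv_\nu u$ converges.
\end{theorem}

The two inequalities are proved in the next two sections. We first prepare the approximations.

\begin{lemma}\label{div}
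{\rm(i)} Let $r$ be a $C^1$ vector field on a Euclidean space, let $\lambda>0$ satisfy $\lambda\|\nabla r\|\le1/2$ everywhere, and let $D(Y)<\infty$. Then
$$
|E\,\delta r(Y)|\le\lambda^{-1}D(Y)+\lambda E\big[\tfrac12|r(Y)|^2+\|\nabla r(Y)\|_2^2\big].
$$
{\rm(ii)} For finite $F$ put $v_n=\pi_nu^F\circ\pi_n$. Then $\delta v_n(X_F)\to\delta u^F(X_F)$ in $L^1$, and $|E\,\delta u^F(X_F)|\le C|F|$.
\end{lemma}

\begin{proof}
If $\|A\|\le1/2$, the power series of the logarithm gives $\log\det(I+A)-\tr A\ge-\|A\|_2^2$. The maps $I\mp\lambda r$ are diffeomorphisms, so a change of variables yields
\begin{equation}\label{expo}
\int\exp\big(\pm\lambda\delta r-\tfrac12\lambda^2|r|^2-\lambda^2\|\nabla r\|_2^2\big)\,d\gamma\le1 ,
\end{equation}
where $\gamma$ is here the standard Gaussian measure of the Euclidean space. The variational formula for relative entropy now gives (i).

By (\ref{HS}), $v_n\to u^F$ in the Sobolev space $\mathbb D_{2,1}(H^F)$. Hence $\delta v_n\to\delta u^F$ in probability under $\gamma^{\otimes F}$. The same holds under the law of $X_F$, which has a density $l\in L\log L$. Put $A_n^\pm=\pm\lambda\delta v_n-\lambda^2|v_n|^2$ with $\lambda$ small. By (\ref{expo}) with $2\lambda$, the functions $\exp A_n^\pm$ are bounded in $L^2(\gamma^{\otimes F})$. Young's inequality $lA\le{\rm e}^A+l\log^+l$ then shows that the positive parts of $A_n^\pm(X_F)$ are uniformly integrable. So are the variables $|v_n(X_F)|^2$, which converge in $L^1$. Thus $\delta v_n(X_F)$ is uniformly integrable and converges in $L^1$. The last bound follows from (i), since $D(X_F)\le|F|\cH(X)$.
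\end{proof}

Pass to a subsequence of $(F_j)$ along which $\dv_\nu u$ is the limit. We write $F=F_j$ and $N=|F|$, and all asymptotics refer to $j\to\infty$. Choose $n=n_j\ge j$ and put
$$
\Pi=\pi_nP_F,\qquad\HH=\Pi\,\ell^2(G;H),\qquad X^j=\Pi X,\qquad v(x)=\Pi u(x)\quad(x\in\HH).
$$
Then $\nabla v(x)=\Pi K(x)\Pi$. By Lemma \ref{div} we can take $n_j$ so large that
\begin{equation}\label{divlim}
E\,\delta v(X^j)=N\dv_\nu u+o(N).
\end{equation}
The F{\o}lner property and the convergence of $\pi_nX_e$ imply
$$
\sum_{g\in F}E\|\tau_g(X-X^j)\|_a^2=o(N).
$$
Consequently
\begin{equation}\label{approx}
E|v(X^j)-P_Fu(X)|^2=o(N),\qquad E\|\nabla v(X^j)-\Pi K(X)\Pi\|_2^2=o(N).
\end{equation}

\begin{lemma}\label{spec}
Let $K_j$ be random operators on $\HH$ with $E\|K_j-\nabla v(X^j)\|_2^2=o(N)$. Let $\chi$ be locally Lipschitz on $[0,\infty)$, with $\chi(1)=0$ and $|\chi'(s)|\le{\rm const}\,|s-1|$. Then
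$$
\frac1NE\|K_j\|_2^2\to E\|P_eK(X)\|_2^2,\qquad\frac1NE\tr\chi(|I+K_j|)\to\int\chi\,d\rho .
$$
\end{lemma}

\begin{proof}
Write $K=K(X)$ and $\hat K=\Pi K\Pi$. The numbers $E\|P_eKP_k\|_2^2$ are summable in $k$. By stationarity, the F{\o}lner property and dominated convergence,
$$
E\|KP_F-\hat K\|_2^2+E\|P_FK-\hat K\|_2^2=o(N).
$$
With (\ref{approx}) this proves the first limit.

Let $w(K)$ be a word of length at least two in $K$ and $K^*$. In $\tr(P_Fw(K)P_F)$, replace the first letter by its compression, and replace the others one at a time starting from the right. The trace is the Hilbert--Schmidt product of two operators of norm $O(\sqrt N)$, each of which is changed by $o(\sqrt N)$ in mean square. Hence
$$
E\tr w(\hat K)=NE\tr(P_ew(K)P_e)+o(N).
$$
Apply this to the powers of $K+K^*+K^*K$ of order at least two. We find that the measures $N^{-1}(s^2-1)^2E\sum_i\delta_{s_i(I+\hat K)}$, which have a common compact support, converge weakly to $(s^2-1)^2\rho$. The limit does not charge $1$, and $\chi(s)/(s^2-1)^2$ is bounded and continuous elsewhere. This proves the second limit for $\hat K$. Finally, (M) gives
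$$
\big|\tr\chi(|I+K_j|)-\tr\chi(|I+\hat K|)\big|\le{\rm const}\,\|K_j-\hat K\|_2\big(\|K_j\|_2+\|\hat K\|_2\big),
$$
whose expectation is $o(N)$.
\end{proof}

\begin{lemma}\label{semi}
Let $Y$ be jointly stationary with $X$. Let $Y^j$ be $\HH$-valued random variables with $\sum_{g\in F}E\|Y_g^j-Y_g\|^2=o(N)$. Then, for every observable $\xi$,
$$
\liminf\frac{D(Y^j)}N\ge\cH(Y),\qquad\limsup\frac{S(\xi_F|Y^j)}N\le\cS(\xi|Y).
$$
In particular $D(X^j)=N\cH(X)+o(N)$.
\end{lemma}

\begin{proof}
Fix finite sets $B,B'$, and let $F^\circ$ be the set of $g\in F$ with $gB\cup gB'\subset F$. The sets $gB$, $g\in F^\circ$, cover each site at most $|B|$ times, and they cover all but $o(N)$ sites of $F$ exactly $|B|$ times.

Fix $l$, and let $p_j$ be the average over $g\in F^\circ$ of the laws of $(\pi_lY^j_{gk})_{k\in B}$. By (S) and convexity, $|B|D(Y^j)\ge|F^\circ|D(p_j)$ for large $j$. The measures $p_j$ converge weakly to the law of $\pi_lY_B$. Use the lower semicontinuity of $D$ and take the supremum over $l$ and $B$. This gives the first inequality.

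Let $\zeta$ be a finite valued function on $W^{B'}$ which is almost surely continuous at $Y_{B'}$. Averaged over $g\in F^\circ$, the probability that $\zeta(Y^j_{gB'})\ne\zeta(Y_{gB'})$ tends to zero. By (S) and Fano's inequality,
$$
S(\xi_F|Y^j)\le\frac1{|B|}\sum_{g\in F^\circ}S\big(\xi_{gB}\,|\,\zeta(Y^j_{gB'})\big)+o(N)
\le\frac N{|B|}S\big(\xi_B\,|\,\zeta(Y_{B'})\big)+o(N).
$$
Such functions $\zeta$ generate the $\sigma$-algebra of $Y$ as $B'$ increases. Taking the infimum over $\zeta$, $B'$ and $B$ gives the second inequality. The last assertion follows from the first one and from $D(X^j)\le N\cH(X)$.
\end{proof}

\section{Lower bound for the entropy of the image}

\begin{proposition}\label{lower}
If $\cH(U)<\infty$, then $\cH(U)$ is at least the right hand side of (\ref{main}). In particular $\Det_2(I+\nabla u)>0$ and $\cS(X|U)<\infty$.
\end{proposition}

\begin{proof}
Put $\hat u=\Pi u(X)$ and $U^j=X^j+\hat u$, so that $D(U^j)\le N\cH(U)$. By (\ref{approx}) we can choose $\theta=\theta_j\in(0,1)$ tending to zero so slowly that
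\begin{equation}\label{slow}
E|\hat u-v(X^j)|^2=o(\theta^2N).
\end{equation}
Let $c=\sqrt{1-\theta^2}$, and let $Z$ be a standard Gaussian vector of $\HH$ independent of $X$. Put
$$
\bar X=cX^j+\theta Z,\qquad Y=\theta X^j-cZ,\qquad\bar v=v(c\bar X),\qquad w=\frac{\hat u-\bar v}\theta .
$$
Then $X^j=c\bar X+\theta Y$ and $U^j=c\bar X+\bar v+\theta(Y+w)$. By rotation invariance,
\begin{equation}\label{rot}
D(X^j)=D(\bar X)+D(Y|\bar X).
\end{equation}
Lemma \ref{semi} applies to $\bar X$, with limit field $X$. Therefore
\begin{equation}\label{almost}
D(\bar X)=N\cH(X)+o(N),\qquad D(Y|\bar X)=o(N).
\end{equation}

We first derive an exact identity. The variables $U^j$ and $\bar X$ are conditionally independent given $X^j$, so $\cI(U^j;\bar X)=\cI(X^j;\bar X)-\cI(X^j;\bar X|U^j)$. All the entropies involved are finite, and we obtain
$$
h(U^j)-h(X^j)=h(Y+w|\bar X)-h(Y|\bar X)-\cI(X^j;\bar X|U^j).
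$$
Now write each differential entropy as a constant, plus half the second moment, minus the relative entropy. Use (\ref{rot}) and $E\langle Y,\hat u\rangle=\theta E\langle X^j,\hat u\rangle$. The result is
\begin{equation}\label{exact}
\begin{split}
D(U^j)={}&D(\bar X)+\theta^{-1}E\langle Y,\bar v\rangle+\tfrac12E|\hat u|^2-\tfrac12E|w|^2\\
&+D(Y+w|\bar X)+\cI(X^j;\bar X|U^j).
\end{split}
\end{equation}
The first term is given by (\ref{almost}), and the third is $\frac N2E|u_e|^2+o(N)$. We treat the others in turn.

\smallskip
\emph{The divergence.} Given $\bar X$, consider the field $r(y)=(v(c\bar X+\theta y)-\bar v)/\theta$. Then
$$
E\,\delta r(Y)=E\,\delta v(X^j)-\theta^{-1}E\langle Y,\bar v\rangle .
$$
We have $\|\nabla r\|\le C$ and $E[|r(Y)|^2+\|\nabla r(Y)\|_2^2]\le CN$. Lemma \ref{div}(i), applied conditionally, and (\ref{almost}) give $|E\,\delta r(Y)|\le o(N)/\lambda+C\lambda N$ for every small $\lambda$. By (\ref{divlim}), the second term of (\ref{exact}) is $N\dv_\nu u+o(N)$.

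\smallskip
\emph{The determinant.} Put $\bar K=\nabla v(c\bar X)$. By (\ref{HS}) it satisfies the hypothesis of Lemma \ref{spec}. Taylor's formula gives
$$
|r(Y)-\bar KY|^2\le C\sum_{g\in F}\|\tau_gY\|_a^2\big(1\wedge\theta\|\tau_gY\|_a\big)^{2\alpha}.
$$
The variables $\|\tau_gY\|_a^2$ are uniformly integrable in $j$ and $g$, because $\pi_nx$ converges in $L^2(W)$ both under $\gamma$ and under the law of $X_e$. Together with (\ref{slow}) this shows that $E|w-\bar KY|^2=o(N)$.

By (T) and (\ref{almost}) there is a standard Gaussian $Y_0$, independent of $\bar X$, with $E|Y-Y_0|^2=o(N)$. Hence
$$
E|w-\bar KY_0|^2=o(N),\qquad E|Y+w-(I+\bar K)Y_0|^2=o(N).
$$
The first estimate and Lemma \ref{spec} give $E|w|^2=NE\|P_eK(X)\|_2^2+o(N)$. For $t>0$ let $\chi_t(s)=\psi\big(\sqrt{{\rm e}^{-2t}s^2+1-{\rm e}^{-2t}}\big)$. The second estimate and (O), applied given $\bar X$, give
$$
D(Y+w|\bar X)\ge E\tr\chi_t(|I+\bar K|)-o(N)=N\int\chi_t\,d\rho-o(N).
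$$
Letting $t\to0$ and using Fatou's lemma, we get $\liminf N^{-1}D(Y+w|\bar X)\ge\int\psi\,d\rho$. So the fourth and fifth terms together contribute at least $-\log\Det_2(I+\nabla u)$ per site.

\smallskip
\emph{The fibres.} Let $\xi$ be an observable depending on $\pi_lx$. For large $j$,
$$
\cI(X^j;\bar X|U^j)\ge S(\xi_F|U^j)-S(\xi_F|\bar X)\ge N\cS(\xi|U)-NS(\xi_e|c\,\pi_lX_e+\theta Z_0),
$$
where $Z_0$ is an independent standard Gaussian of $\pi_lH$. The last entropy tends to zero with $\theta$. To see this, approximate $\xi$ by an almost surely continuous observable and use Fano's inequality.

It remains to divide (\ref{exact}) by $N$, let $j\to\infty$, and take the supremum over $\xi$.
\end{proof}

\section{Entropy of the fibres and the upper bound}

For a square matrix $A$ and $t>0$ put
$$
\ell_t(A)=\sum_i\log^+\frac t{s_i(A)} .
$$
Let $\beta(p)=\frac p2\log\frac1p+\frac32p$. This function is increasing and concave on $[0,1]$, and $\beta(0)=0$.

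\begin{lemma}\label{ginibre}
Let $A$ be an $M\times M$ matrix with singular values $s_1\ge\dots\ge s_M$. Let $\Xi$ have independent $N(0,1/M)$ entries. For $0<\eps<t\le1$ and $k=1\vee\#\{i:s_i\le\eps\}$,
$$
E\,\ell_t(A+\eps\Xi)\le\sum_i\log^+\frac t{s_i\vee\eps}+M\beta\Big(\frac kM\Big)+\frac{\eps M}t+\log\frac{1\vee\|A\|}\eps .
$$
\end{lemma}

\begin{proof}
By orthogonal invariance we may take $A={\rm diag}(s_i)$. Consider the logarithm of the volume spanned by the first $M-k$ columns. As a function of one column it is, up to a constant, the logarithm of the distance to a subspace of codimension $k+1\ge2$. It is therefore subharmonic. Averaging over one Gaussian column at a time, we see that its expectation is at least $\sum_{i\le M-k}\log s_i$.

For $i>M-k$, condition on the first $i-1$ columns. The distance from the $i$-th column to their span is stochastically at least $\eps M^{-1/2}$ times the norm of a standard Gaussian vector of dimension $r=M-i+1$. The logarithm of that norm has mean at least $\frac12\log r-1$. Since $k!\ge(k/{\rm e})^k$, we obtain
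$$
E\log|\det(A+\eps\Xi)|\ge\sum_{i\le M-k}\log s_i+k\log\eps-M\beta(k/M).
$$
On the other hand, (M) and $E\|\Xi\|_2\le\sqrt M$ give
$$
E\sum_i\log\big(s_i(A+\eps\Xi)\vee t\big)\le\sum_i\log(s_i\vee t)+\eps M/t .
$$
Subtract the first inequality from the second. The last term in the statement accounts for the index $M$ when all the $s_i$ exceed $\eps$.
\end{proof}

Fix $m\ge1$ with $L\kappa_m\le1/2$, put $\pi=\pi_m$, and assume $j\ge m$. The space $\pi\HH$ has dimension $M=N\rk\pi$. Decompose $I+\nabla v$ along $\pi\HH\oplus\pi^\perp\HH$ into blocks $J_{11},J_{12},J_{21},J_{22}$. Then $\|J_{12}\|\le1/2$ and $\|J_{22}-I\|\le1/2$. Let
$$
A=J_{11}-J_{12}J_{22}^{-1}J_{21}
$$
be the Schur complement, so that $\|A\|\le C$. For a linear operator $B$ on $\pi\HH$, extended by zero to $\HH$, consider the map
$$
T=I+v+B:\HH\to\HH .
$$
Its derivative factors as
\begin{equation}\label{schur}
\nabla T=\begin{pmatrix}I&J_{12}J_{22}^{-1}\\0&I\end{pmatrix}
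\begin{pmatrix}A+B&0\\0&J_{22}\end{pmatrix}
\begin{pmatrix}I&0\\J_{22}^{-1}J_{21}&I\end{pmatrix}.
\end{equation}
Hence there is an integer $C_1$, independent of $j$ and $B$, such that the singular values of $\nabla T$ and those of $(A+B)\oplus J_{22}$ agree within a factor $C_1$.

Suppose that $\nabla T(X^j)$ is almost surely invertible, and let $p$ be the Lebesgue density of $X^j$. By the area formula, $TX^j$ has the density $q(y)=\sum p(x)/|\det\nabla T(x)|$, where the sum runs over the regular preimages of $y$. The conditional law of $X^j$ given $TX^j=y$ is discrete, with weights $p(x)/(q(y)|\det\nabla T(x)|)$. Take logarithms and expectations, and use (\ref{det2}). With $\tilde v=v+B$ we obtain
\begin{equation}\label{area}
\begin{split}
D(TX^j)={}&D(X^j)+E\big[\delta\tilde v+\tfrac12|\tilde v|^2-\tfrac12\|\nabla\tilde v\|_2^2+\tr\psi(|\nabla T|)\big](X^j)\\
&+S(X^j|TX^j).
\end{split}
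\end{equation}

The next lemma is the main step. It says that the part of a fibre which a finite observable cannot see is paid for by the small singular values.

\begin{lemma}\label{fibre}
Suppose that $\nabla T(X^j)$ is almost surely invertible. Let $0<t<1$, and let $\xi$ be an observable depending on $\pi x$ such that $E|\pi X_e-E[\pi X_e|\xi_e]|^2\le t^{1+4/\alpha}$. Then
$$
S(X^j|TX^j)\le S(\xi_F|TX^j)+\frac4\alpha E\,\ell_t\big(A(X^j)+B\big)+CNt,
$$
where $C$ does not depend on $j$, $B$ or $t$.
\end{lemma}

\begin{proof}
In this proof we write $X$ for $X^j$. Put $p=2+2\alpha$ and $[h]_p=(\sum_g|h_g|^p)^{1/p}$.

Suppose that $Tx=Tx'$, and let $\Delta=x'-x$ and $\eta=\pi\Delta$. Since $\pi^\perp B=0$, we have $\pi^\perp\Delta=-\pi^\perp(v(x')-v(x))$. By (\ref{jensen}),
$$
[\pi^\perp\Delta]_p\le L\kappa[\eta]_p+\tfrac12[\pi^\perp\Delta]_p,\qquad\text{hence}\qquad[\Delta]_p\le C[\eta]_p .
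$$
In particular $\pi$ is injective on the fibres of $T$, and $S(X|TX)=S(\pi X|TX)$. Taylor's formula and (\ref{jensen}) give $|\nabla T(x)\Delta|^2\le C[\Delta]_p^p$. By (\ref{schur}) it follows that
\begin{equation}\label{kernel}
|(A(x)+B)\eta|^2\le C[\eta]_p^p .
\end{equation}

Let $Z$ be a standard Gaussian vector of $\pi\HH$ independent of $X$. For $r>0$ put $X_r=\pi X+rZ$. Let $X'$ be a copy of $X$ which is conditionally independent of $X$ given $(TX,X_r)$, and put $Z'=(X_r-\pi X')/r$. The pairs $(X,Z)$ and $(X',Z')$ are exchangeable, $TX'=TX$ almost surely, and
$$
\eta=\pi(X'-X)=r(Z-Z').
$$
Each of $Z$ and $Z'$ is standard Gaussian, so $E[\eta]_p^p\le CNr^p$. Exchanging the two pairs changes the sign of $\eta$. Therefore
$$
E|\eta|^2=rE\langle\eta,Z-Z'\rangle=2rE\langle\eta,Z\rangle .
$$
Let $Q$ be the spectral projection of $|A(X)+B|$ on $[0,r^{\alpha/2}]$. It is a function of $X$, so $E|QZ|^2=E\rk Q$. By (\ref{kernel}),
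$$
E|(I-Q)\eta|^2\le r^{-\alpha}CNr^p=CNr^{2+\alpha}.
$$
Write $\langle\eta,Z\rangle=\langle\eta,QZ\rangle+\langle(I-Q)\eta,Z\rangle$ and apply the Cauchy--Schwarz inequality:
$$
E|\eta|^2\le2r\big(E|\eta|^2\,E\rk Q\big)^{1/2}+CNr^{2+\alpha/2}.
$$
Consequently
\begin{equation}\label{mmse}
E\big|\pi X-E[\pi X|TX,X_r]\big|^2=\tfrac12E|\eta|^2\le2r^2E\rk Q+CNr^{2+\alpha/2}.
\end{equation}

Put $\sigma=t^{2/\alpha}$. Apply (G) conditionally on $TX$, and integrate (\ref{mmse}) against $r^{-3}dr$ over $(0,\sigma)$. Since
$$
\int_0^\sigma1_{\{s\le r^{\alpha/2}\}}\frac{dr}r=\frac2\alpha\log^+\frac ts,
$$
we get
$$
S(\pi X|TX)\le\cI(\pi X;X_\sigma|TX)+\frac4\alpha E\,\ell_t(A(X)+B)+CNt .
$$
Finally, by (G) and the choice of $\xi$,
$$
\cI(\pi X;X_\sigma|TX)\le S(\xi_F|TX)+\cI(\pi X;X_\sigma|TX,\xi_F)\le S(\xi_F|TX)+Nt/2 .\qedhere
$$
\end{proof}

\begin{proposition}\label{upper}
If $\Det_2(I+\nabla u)>0$, then $\cH(U)$ is finite and is at most the right hand side of (\ref{main}).
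\end{proposition}

\begin{proof}
For $t\le1/(2C_1)$ put $\omega(t)=\int\log^+(C_1t/s)\,d\rho(s)$. By hypothesis $\rho(\{0\})=0$, and $\omega(t)$ is finite and tends to zero with $t$. Let $\Xi$ be the Gaussian matrix of Lemma \ref{ginibre} on $\pi\HH$, independent of $X$.

Fix $\eps<t/2$ and apply that lemma to $A(X^j)$. By (\ref{schur}) with $B=0$, the sum in the lemma is at most $\tr\chi(|I+\nabla v(X^j)|)$, where
$$
\chi(s)=\log^+\frac t{(s/C_1)\vee\eps}.
$$
This function is Lipschitz and vanishes for $s\ge1/2$, so Lemma \ref{spec} applies, and $\int\chi\,d\rho\le\omega(t)$. In the same way $\limsup N^{-1}Ek\le\rho([0,2C_1\eps])$. Using the concavity of $\beta$, we conclude that
$$
\limsup_{\eps\to0}\ \limsup_j\frac1NE\,\ell_t(A(X^j)+\eps\Xi)\le\omega(t).
$$
By a diagonal argument there are $\eps_j>0$ tending to zero such that, with $B=\eps_j\Xi$,
\begin{equation}\label{UI}
\limsup_j\frac1NE\,\ell_t(A(X^j)+B)\le\omega(t)\qquad\text{for all rational }t\le\frac1{2C_1}.
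\end{equation}

For this choice of $B$, the matrix $\nabla T(X^j)$ is almost surely invertible. We apply (\ref{area}) given $\Xi$ and then average. We have
$$
E\,\delta B(X^j)=0,\qquad E|BX^j|^2=\eps_j^2E|\pi X^j|^2=o(N),\qquad E\|B\|_2^2=\eps_j^2M=o(N).
$$
Thus Lemma \ref{semi} applies to $TX^j$, with limit field $U$. By convexity,
$$
\cH(U)\le\liminf N^{-1}D(TX^j)\le\liminf N^{-1}D(TX^j|\Xi).
$$
By (\ref{divlim}), (\ref{approx}) and Lemmas \ref{spec} and \ref{semi}, the first four terms on the right of (\ref{area}), divided by $N$, converge to
$$
\cH(X)+\dv_\nu u+\tfrac12E|u_e|^2-\tfrac12E\|P_eK(X)\|_2^2 .
$$

For the fifth term, write $\psi(s)=\psi_t(s)+\log^+(t/s)$, where $\psi_t(s)=\frac12(s^2-1)-\log(s\vee t)$. Lemma \ref{spec} applies to $\psi_t$, and $\psi_t\le\psi$. For small rational $t$, (\ref{schur}) gives $\ell_t(\nabla T)\le\ell_{C_1t}(A+B)$, because the singular values of $J_{22}$ are at least $1/2$. By (\ref{UI}),
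$$
\limsup\frac1NE\tr\psi(|\nabla T(X^j)|)\le\int\psi\,d\rho+\omega(C_1t).
$$

For the last term, choose $\xi$ as in Lemma \ref{fibre}. That lemma, Lemma \ref{semi} and (\ref{UI}) give
$$
\limsup\frac1NS(X^j|TX^j,\Xi)\le\cS(\xi|U)+\frac4\alpha\omega(t)+Ct .
$$
All these bounds are finite, so $\cH(U)<\infty$. Now bound $\cS(\xi|U)$ by $\cS(X|U)$ and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If the determinant vanishes, then $\cH(U)=\infty$ by Proposition \ref{lower}, and both sides of (\ref{main}) are infinite. If it is positive, the two propositions give (\ref{main}) with all terms finite. The other terms do not depend on the chosen subsequence, so $\dv_\nu u$ is the only limit point.
\end{proof}

\section{Relations with Shannon's entropy gain theorem}

Let $W=H=\R^d$. The differential entropy rate of a square integrable stationary field is
$$
\mathfrak h(Y)=\lim_j\frac{h(Y_{F_j})}{|F_j|}=\frac d2\log2\pi+\frac12E|Y_e|^2-\cH(Y).
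$$
The measure $\rho$ now has mass $d$, and $\log\Det(\nabla U)=\int\log s\,d\rho(s)$ is the logarithm of the usual Fuglede--Kadison determinant of the random operator $\nabla U(X)$. Moreover every map $U(x)_g=f(\tau_gx)$, with $f$ as in Definition 1, is a smooth stationary shift, because $x\mapsto x_e$ is bounded and linear.

\begin{theorem}\label{shannon}
If $X$ is square integrable and $\mathfrak h(X)>-\infty$, then
$$
\mathfrak h(U)=\mathfrak h(X)+\log\Det(\nabla U)-\cS(X|U).
$$
In particular $\mathfrak h(U)>-\infty$ if and only if $\Det(\nabla U)>0$.
\end{theorem}

\begin{proof}
Let $b=E\tr(P_eK(X)P_e)$. The estimates leading to (\ref{approx}) show that $\dv_\nu u=E\langle u_e,X_e\rangle-b$. Also $\int(s^2-1)\,d\rho=2b+E\|P_eK(X)\|_2^2$, so that $\log\Det_2(I+\nabla u)=\log\Det(\nabla U)-b$. Substitute these two identities in (\ref{main}).
\end{proof}

\begin{remark}
On $\Z^k$ take $U(x)=-\Delta x+\varphi(x)$, where $\Delta$ is the discrete Laplacian and $\varphi'$ is bounded and H\"older continuous. Let $X$ be any stationary, square integrable solution with $\mathfrak h(X)>-\infty$ of the random field equation $U(X)=Z$, where $Z$ is a standard Gaussian field. Let $\mathcal N$ be the density of states of $-\Delta+\varphi'(X)$. Then
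$$
\mathfrak h(X)+\int\log|\lambda|\,d\mathcal N(\lambda)=\mathfrak h(Z)+\cS(X|Z).
$$
The Jacobian computation of Parisi and Sourlas \cite{PS} presumes that the solution is unique. The last term is the exact correction to the entropy balance when it is not.
\end{remark}

\section{Characterization of the invertible adapted shifts}

Let $W=C_0([0,1],\R^d)$ with the Wiener measure, and let $G=\Z\times\Lambda$, where $\Lambda$ is a countable amenable group, possibly trivial. We use F{\o}lner sets of the form $\{0,\dots,n-1\}\times\Lambda'$. By concatenation, a point of $W^G$ is a family of paths $(x^\lambda_t)_{t\in\R}$, $\lambda\in\Lambda$, each given through its increments. For a random field $Y$, let $\cY_t$ be the completed $\sigma$-algebra generated by all its increments before time $t$.

A shift is \emph{adapted} if the increments of $U(x)$ before any time $t$ depend only on those of $x$ before $t$. An example is $\dot u^\lambda_t=\varphi(x^\lambda_t-x^\lambda_{t-1})$ with $\varphi\in C_b^2$, and $\varphi$ may also depend on increments of neighbouring paths. We omit the index $\lambda$ when it is the unit of $\Lambda$.

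\begin{lemma}\label{follmer}
Let $dY^\lambda_t=b^\lambda_t\,dt+dB^\lambda_t$. Assume that the $B^\lambda$ are independent Brownian motions of a filtration to which $b$ is adapted, that $(b,B)$ is stationary, and that $E\int_0^1|b_t|^2dt<\infty$. Then
$$
\cH(Y)=\frac12E\int_0^1\big|E[b_t|\cY_t]\big|^2dt .
$$
\end{lemma}

\begin{proof}
Let $F=\{0,\dots,n-1\}\times\Lambda'$, and let $\cY^F_t$ be generated by the increments on $[0,t]$ of the paths indexed by $\Lambda'$. By the innovation theorem \cite{FKK} and F\"ollmer's entropy formula \cite{Fol,Leh},
$$
D(Y_F)=\frac12\sum_{\lambda\in\Lambda'}\int_0^nE\big|E[b_t^\lambda|\cY_t^F]\big|^2dt .
$$
Replacing $\cY_t^F$ by $\cY_t$ gives the upper bound. For all but $o(|F|)$ sites, $\cY_t^F$ contains the increments before $t$ in the translate of any fixed finite window. Conditioning on that window gives a lower bound. By martingale convergence it tends to the upper bound as the window increases.
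\end{proof}

\begin{theorem}\label{adapted}
Let $U=I+u$ be an adapted smooth stationary shift, and let $X$ have the Wiener law $\mu$. Then
\begin{equation}\label{bode}
\begin{split}
\frac12E|u_e|^2-\cH(U)&=\frac12E\int_0^1\big|\dot u_t-E[\dot u_t|\cU_t]\big|^2dt\\
&=\log\Det_2(I+\nabla u)-\cS(X|U).
\end{split}
\end{equation}
The following are equivalent:
\begin{itemize}
\item[(i)] $U$ is causally invertible, that is, $U$ and $X$ generate the same filtration;
\item[(ii)] $\cH(U)=\frac12E|u_e|^2$;
\item[(iii)] $\Det_2(I+\nabla u)=1$.
\end{itemize}
\end{theorem}

\begin{proof}
The first equality is Lemma \ref{follmer}. The second is Theorem \ref{thm-main}, since $\cH(X)=\dv_\mu u=0$.

If (i) holds, then the filtering error and $\cS(X|U)$ both vanish, which gives (iii). If (iii) holds, the first line of (\ref{bode}) is nonnegative and the second is nonpositive, which gives (ii). If (ii) holds, then $\dot u^\lambda_t$ is $\cU_t$-measurable for all $\lambda$ and almost all $t$. Since $dX=dU-\dot u\,dt$, we get (i).
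\end{proof}

\begin{remark}
For a scalar linear filter, $\log\Det_2$ is Bode's integral, namely the sum of the zeros of the transfer function in the right half plane, and (iii) is the minimum phase condition. Thus a nonlinear filter has a causal inverse on white noise exactly when its linearization has minimum phase in the sense of (iii). Formula (\ref{bode}) also shows that the information lost by an adapted shift, even to an observer who knows the future of $U$, is at most $\log\Det_2(I+\nabla u)$ per unit volume.
\end{remark}

\section{Relations with the innovation problem}

We keep the setting of the last section. Let $V=I+v$ be an adapted smooth stationary shift. Let $X$ be a stationary field with $E\|X_e\|^2<\infty$ which is a weak solution of
\begin{equation}\label{sde}
dX^\lambda_t=-\dot v^\lambda_t(X)\,dt+dZ^\lambda_t,\qquad t\in\R,\ \lambda\in\Lambda .
\end{equation}
This means that $Z=V(X)$ is a family of independent Brownian motions in the filtration of $X$. So $Z$ is the innovation of $X$, and $V$ is its whitening filter. The innovation problem asks whether $Z$ retains all the information in $X$.

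\begin{theorem}\label{innov}
The information lost by the innovation, per unit time and per site, is
$$
\cS(X|Z)=\log\Det_2(I+\nabla v),
$$
the determinant being computed under the law of $X$. In particular, if it exceeds one, then $X$ is not a strong solution of (\ref{sde}), and it is not even a function of the whole trajectory of $Z$.
\end{theorem}

\begin{proof}
By Lemma \ref{follmer}, $\cH(X)=\frac12E|v_e|^2<\infty$. The field $v^F$ is adapted, so $\delta v^F$ is an It\^o integral. By absolute continuity it is also the It\^o integral under the law $\nu$ of $X$. Inserting (\ref{sde}), we find
$$
E\,\delta v^F(X_F)=-\sum_{g\in F}E\langle v_g(P_FX),v_g(X)\rangle=-|F|\,E|v_e|^2+o(|F|).
$$
Thus $\cH(X)+\dv_\nu v+\frac12E|v_e|^2=0$. Since $\cH(Z)=0$, Theorem \ref{thm-main} applied to $V$ gives the result.
\end{proof}

\begin{remark}
Theorem \ref{innov} is an analogue, for path dependent drifts and infinitely many interacting paths, of the entropy formula of Ledrappier and Young \cite{LY}. Unlike Theorem \ref{adapted}, it gives no criterion for the equality of the filtrations. When the determinant equals one, it shows that the loss has zero entropy per unit volume. It does not exclude the loss of a single random variable, as happens in Tsirelson's example \cite{Tsi}.
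\end{remark}

\end{document}
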